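\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{appendix}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\title{A short martingale proof of the spectral central limit theorem\\ for multivariate Hawkes processes}
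\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Tang, Kresin, Baeumer and Wang for the spectral empirical process of a stationary multivariate Hawkes process. As in their theorem, the only condition on the process is $\rho(\boldsymbol\nu)<1$, so the kernels may have arbitrarily heavy tails. Colouring the clusters at random with $\lceil T\rceil$ colours writes the Fourier transform on $[0,T]$ as an exact sum of i.i.d.\ vectors. The centred spectral empirical process is then a normalized sum of martingale differences with bounded moments, and this gives both Gaussianity and tightness. Bessel's inequality identifies the covariance. Consistency and asymptotic normality of the Whittle estimator follow quickly.
\end{abstract}

\section{Introduction}
The point processes introduced by \citet{Hawkes1971} describe events that trigger further events, such as earthquakes, trades and neuronal spikes. Their likelihood is costly to evaluate, whereas their spectral density matrix has a closed form. It is therefore attractive to fit them in the frequency domain by the method of \citet{Whittle1953}. The large-sample theory of that method rests on a central limit theorem (CLT) for weighted sums of periodogram ordinates, that is, for the spectral empirical process.

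\citet{CheyssonLang2022} developed Whittle estimation for binned Hawkes processes, and \citet{YangGuan2024} did so for spatial point processes. Both use strong mixing conditions, which restrict the tails of the kernels. \citet{Bjorklund2026} needs no mixing rate, but treats the Fourier transform at a fixed frequency rather than sums over many frequencies. The result that concerns us is due to \citet[Theorem~3.1]{Tang2026}, who proved a functional CLT for the spectral empirical process of every subcritical multivariate Hawkes process.

Their proof follows the cumulant method of \citet{Brillinger1972} and \citet{Dahlhaus1988}. It first bounds the growth of the reduced cumulant measures by counting the trees of \citet{Jovanovic2015}. It then expands the cumulants of every order of the periodogram sums over indecomposable partitions, and estimates the resulting lattice sums by means of a rank formula. Finally, it derives an exponential inequality and a maximal inequality from those estimates.

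We show that these steps can be dropped, because a Hawkes process is infinitely divisible. The argument has three parts.
\begin{enumerate}
\item We split the process by cluster rather than by time. Giving each cluster one of $n=\lceil T\rceil$ colours produces $n$ exactly independent processes, however far the clusters spread. Each has a bounded expected number of points in $[0,T]$.
\item We reveal the colours one at a time. A centred quadratic form in the Fourier transform becomes a martingale whose increments are bounded in every $L^q$, and this gives the moment bound needed for tightness. The conditional variances of the martingale are again quadratic, so the same bound also yields the CLT.
\item We compute the limiting covariance from cumulants of orders two and four. The edge effects are the Fourier coefficients of a function that is small in $L^2$, so Bessel's inequality disposes of them.
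\end{enumerate}

The martingale decomposition of a quadratic form in independent vectors is classical; see \citet{Hall1984}, \citet{deJong1987} and, closest to our setting, \citet{Portnoy1988} and \citet{PengSchick2018}. Related CLTs for double Poisson integrals are due to \citet{PeccatiTaqqu2008}. Our covariance calculation starts from the usual three-term expansion, as does that of \citet{Tang2026}. Mean-square bounds on edge effects are also familiar from time series; see \citet{BenHariz2026} for a recent instance. Our contribution is the observation that colouring reduces the whole functional CLT to two elementary moment estimates. Besides the cluster representation and basic properties of Poisson processes, we use only Burkholder's inequality, the martingale CLT and the moment criterion for tightness. No result of \citet{Tang2026} is used.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the theorem and applies it to the Whittle estimator, and Section~\ref{sec:disc} comments on the scope of the method. The theorem is proved in the Appendices.

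\section{Hawkes processes, clusters and notation}\label{sec:prelim}
This section recalls the model and the quantities that appear in the theorem. We write $|y|$ for the Euclidean norm of a vector, $\|B\|$ for the operator norm of a matrix, and $\|X\|_q=(\E|X|^q)^{1/q}$ for a random variable or vector $X$. The $s$-th cumulant of $X$ is $\cum_s(X)$, and joint cumulants of complex variables are multilinear. A \emph{test function} is a bounded measurable function on $\R$ with bounded support.

\begin{definition}[Hawkes process]
Let $\mu_i>0$ and $\nu_{ij}\geqslant0$, and let $g_{ij}$ be probability densities on $[0,\infty)$, for $i,j=1,\dots,D$. Suppose that $\boldsymbol\nu=\{\nu_{ij}\}$ has spectral radius $\rho(\boldsymbol\nu)<1$. Throughout, $N=(N_1,\dots,N_D)$ is the stationary point process on $\R$ in which $N_i$ has conditional intensity
\[
\mu_i+\sum_{j=1}^D\nu_{ij}\int_{(-\infty,t)}g_{ij}(t-u)\,N_j(\mathrm du).
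\]
\end{definition}

We work with the cluster representation of $N$ (\citealp{HawkesOakes1974}; \citealp[Example~8.3(c)]{DVJ2003}). Put $\bar\mu=\sum_j\mu_j$. A cluster $Z=(Z_1,\dots,Z_D)$ starts from one point at time $0$, which has type $j$ with probability $\mu_j/\bar\mu$. Every point, of type $j$ at time $t$ say, independently has children of type $i$ at the points of a Poisson process with intensity $\nu_{ij}g_{ij}(\cdot-t)$. The measure $Z_a$ counts the points of type $a$ in all generations, and $|Z|$ is the total number of points. Then, for test functions $h$,
\begin{equation}\label{eq:cluster}
N_a(h):=\int h\dd N_a=\sum_k\int h(x_k+t)\,Z^k_a(\mathrm dt),
\end{equation}
where $\{x_k\}$ is a Poisson process on $\R$ of rate $\bar\mu$, marked with independent copies $Z^k$ of $Z$.

\begin{definition}[Reduced cumulant measures and cumulant spectral densities]
For $s\geqslant2$, the reduced cumulant measure $C^{\red}_{a_1\cdots a_s}$ on $\R^{s-1}$ is characterized by
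\begin{equation}\label{eq:red}
\cum\big(N_{a_1}(h_1),\dots,N_{a_s}(h_s)\big)=\int_\R h_s(x)\int_{\R^{s-1}}\prod_{j<s}h_j(x+u_j)\,C^{\red}_{a_1\cdots a_s}(\mathrm du)\dd x
\end{equation}
for all test functions $h_1,\dots,h_s$. Its Fourier transform
\[
f_{a_1\cdots a_s}(w_1,\dots,w_{s-1})=\int e^{-\ii\sum_{j<s}w_ju_j}\,C^{\red}_{a_1\cdots a_s}(\mathrm du)
\]
is the cumulant spectral density, and $\boldsymbol f_2=\{f_{ab}\}$ is the spectral density matrix.
\end{definition}

The following facts are standard for Poisson cluster processes. We prove them in Appendix~\ref{app:cluster} for completeness. The rate at which $c_s$ grows will play no role.

\begin{proposition}\label{prop:cluster}
For every integer $s\geqslant1$, the constant $c_s=\bar\mu\,\E|Z|^s$ is finite, and
\begin{equation}\label{eq:linear}
|\cum_s(N_a(h))|\leqslant c_s\int|h(x)|^s\dd x
\end{equation}
for all test functions $h$. For $s\geqslant2$, each $C^{\red}_{a_1\cdots a_s}$ exists and is a finite nonnegative measure. In particular, $f_{a_1\cdots a_s}$ is bounded and continuous.
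\end{proposition}

The finite Fourier transform $J_T=(J_T^1,\dots,J_T^D)^\top$ and the Fourier frequencies are
\[
J_T^a(\omega)=T^{-1/2}\int_0^Te^{-\ii\omega t}N_a(\mathrm dt),\qquad \omega_p=2\pi p/T,\quad p\in\mathbb Z.
\]
We abbreviate $J_p^a=J_T^a(\omega_p)$, so that $\overline{J_p^a}=J_{-p}^a$. For $p\neq0$ we have $\int_0^Te^{-\ii\omega_pt}\dd t=0$, and hence $\E J^a_p=0$ by stationarity.

\section{The spectral empirical process and Whittle estimation}\label{sec:main}
From now on $M_T$ is a positive integer with $M_T/T\to L\in[0,\infty)$. We put $\bar L=L+1$ and take $T\geqslant1$ so large that $M_T/T\leqslant\bar L$. A \emph{weight} is a continuous function $\Phi=\{\phi_{ab}\}$ from $\R$ to the Hermitian $D\times D$ matrices, and $\|\Phi\|_*=\sup_{0\leqslant\omega\leqslant2\pi\bar L}\|\Phi(\omega)\|$.

\subsection{The functional central limit theorem}
The spectral empirical process and its centred version are the real random variables
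\[
A_T(\Phi)=\frac1T\sum_{p=1}^{M_T}J_T^H(\omega_p)\Phi(\omega_p)J_T(\omega_p),\qquad
S_T(\Phi)=\sqrt T\big(A_T(\Phi)-\E A_T(\Phi)\big),
\]
where $H$ denotes the conjugate transpose. For two weights $\Phi$ and $\tilde\Phi$, set
\begin{align*}
V(\Phi,\tilde\Phi)=\sum_{a_1,a_2,b_1,b_2=1}^D\bigg[&\frac1{(2\pi)^2}\int_{[0,2\pi L]^2}\phi_{a_2a_1}(\omega)\tilde\phi_{b_2b_1}(\omega')f_{a_1a_2b_1b_2}(\omega,-\omega,\omega')\dd\omega\dd\omega'\\
&+\frac1{2\pi}\int_0^{2\pi L}\phi_{a_2a_1}(\omega)\tilde\phi_{b_2b_1}(\omega)f_{a_1b_2}(\omega)f_{a_2b_1}(-\omega)\dd\omega\bigg].
\end{align*}

\begin{theorem}[\citealp{Tang2026}, Theorem 3.1]\label{thm:main}
Let $\{\Phi_\theta:\theta\in\Theta\}$ be weights indexed by a compact set $\Theta\subset\R^d$. Assume that, for some $C,\beta>0$,
\[
\max_{a,b}\|\phi_{\theta,ab}-\phi_{\theta',ab}\|_\infty\leqslant C|\theta-\theta'|^\beta\qquad\text{for all }\theta,\theta'\in\Theta.
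\]
As $T\to\infty$, the process $\theta\mapsto S_T(\Phi_\theta)$ converges weakly in $l^\infty(\Theta)$ to a tight centred Gaussian process $G$ with $\cov(G(\theta),G(\theta'))=V(\Phi_\theta,\Phi_{\theta'})$.
\end{theorem}

The covariance is computed in Appendix~\ref{app:cov}, and weak convergence is proved in Appendix~\ref{app:weak}.

\subsection{The Whittle estimator}
Let $\{\Psi_\theta:\theta\in\Theta\}$ be a model for $\boldsymbol f_2$. A Whittle estimator $\hat\theta_W$ is a measurable minimizer of
\[
l_W(\theta)=A_T(\Psi_\theta^{-1})+\frac1T\sum_{p=1}^{M_T}\log\det\Psi_\theta(\omega_p).
\]
The corresponding contrast is $\mathcal L(\theta)=\frac1{2\pi}\int_0^{2\pi L}[\tr(\Psi_\theta^{-1}\boldsymbol f_2)+\log\det\Psi_\theta]\dd\omega$. We now recover Theorems~3.2 and~3.3 of \citet{Tang2026}. Their Assumption~1 implies the following one.

\begin{assumption}\label{ass}
The set $\Theta\subset\R^d$ is compact. The matrix $\Psi_\theta(\omega)$ is Hermitian, positive definite and jointly continuous in $(\theta,\omega)$. There is an interior point $\theta_0$ with $\Psi_{\theta_0}=\boldsymbol f_2$, and it is the only minimizer of $\mathcal L$.
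\end{assumption}

\begin{theorem}[Consistency and asymptotic normality]\label{thm:whittle}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[(a)]
\item $\hat\theta_W\to\theta_0$ in probability.
\item Suppose also that the first and second $\theta$-derivatives of $\Psi_\theta^{-1}(\omega)$ exist and are jointly continuous for $\theta$ near $\theta_0$, that $\boldsymbol\Gamma=\nabla^2\mathcal L(\theta_0)$ is invertible, and that $\max_{i,j}\int x^\alpha g_{ij}(x)\dd x<\infty$ for some $\alpha>1/2$. Put $\Phi_i=\partial_{\theta_i}\Psi_\theta^{-1}|_{\theta=\theta_0}$ and $\boldsymbol V=\{V(\Phi_i,\Phi_j)\}$. Then $\sqrt T(\hat\theta_W-\theta_0)$ converges in distribution to $\mathcal N(0,\boldsymbol\Gamma^{-1}\boldsymbol V\boldsymbol\Gamma^{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any weight $\Phi$, Proposition~\ref{prop:bessel} with $s=2$ gives $\E A_T(\Phi)\to\frac1{2\pi}\int_0^{2\pi L}\tr(\Phi\boldsymbol f_2)\dd\omega$, and Corollary~\ref{cor:cov} gives $\var A_T(\Phi)\to0$. So $A_T(\Phi)$ converges in probability to this integral. Since $|A_T(\Phi)-A_T(\tilde\Phi)|\leqslant A_T(\mathrm I_D)\|\Phi-\tilde\Phi\|_*$, the convergence is uniform over $\|\cdot\|_*$-compact sets of weights. The second term of $l_W$ is a Riemann sum of a jointly continuous function. Hence $\sup_\Theta|l_W-\mathcal L|\to0$ in probability. Part (a) follows, because $\mathcal L$ is continuous on a compact set and has a unique minimizer.

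For (b), the same argument shows that $\nabla^2l_W\to\nabla^2\mathcal L$ in probability, uniformly near $\theta_0$. By (a) and Taylor's formula, $-\nabla l_W(\theta_0)=(\boldsymbol\Gamma+o_{\mathrm P}(1))(\hat\theta_W-\theta_0)$ with probability tending to one. We may assume that $\alpha<1$. Differentiating the determinant and applying Corollary~\ref{cor:bias}, we obtain
\[
\sqrt T\,\partial_{\theta_i}l_W(\theta_0)=\sqrt T\Big(A_T(\Phi_i)-\frac1T\sum_{p=1}^{M_T}\tr\big(\Phi_i(\omega_p)\boldsymbol f_2(\omega_p)\big)\Big)=S_T(\Phi_i)+O(T^{1/2-\alpha}).
\]
Theorem~\ref{thm:main} for the finite family $\Phi_1,\dots,\Phi_d$ and Slutsky's lemma finish the proof.
\end{proof}

\begin{remark}
We state the invertibility of $\boldsymbol\Gamma$ explicitly because the form of the limit presupposes it. The score is centred at a sum rather than at an integral. For this reason two conditions of \citet{Tang2026} are not needed, namely $|M_T/T-L|=o(T^{-1/2})$ and the H\"older continuity of $\Phi_i$ in the frequency.
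\end{remark}

\section{Discussion}\label{sec:disc}
The branching mechanism enters the proof of Theorem~\ref{thm:main} only through the finiteness of $\E|Z|^s$. The theorem therefore holds for every stationary multitype Poisson cluster process on $\R$ whose cluster size has all moments. The method does depend on infinite divisibility, so cumulant expansions remain the natural tool for other point processes. We have not revisited the exponential tail bound of \citet{Tang2026}, which our proof does not need, or their separate test of independence.

\appendix
\appendixpage

\section{Proof of Proposition~\ref{prop:cluster}}\label{app:cluster}
Since $\rho(\boldsymbol\nu)<1$, the vector $v=\sum_{m\geqslant0}(\boldsymbol\nu^\top)^m\mathbf 1$ is finite and positive, and $v_j=1+\sum_i\nu_{ij}v_i$. Fix $\tau>0$ so small that, for every $j$,
\[
\tau+\sum_i\nu_{ij}(e^{2\tau v_i}-1)=2\tau v_j-\tau+O(\tau^2)\leqslant2\tau v_j .
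\]
Let $W_m$ be the number of points in the first $m$ generations of a cluster, and let $\psi_j^{(m)}$ be the value of $\log\E e^{\tau W_m}$ when the first point has type $j$. Then $\psi^{(0)}_j=0$, and conditioning on the children of the first point gives $\psi_j^{(m+1)}=\tau+\sum_i\nu_{ij}(e^{\psi_i^{(m)}}-1)$. By induction, $\psi_j^{(m)}\leqslant2\tau v_j$ for all $m$. Letting $m\to\infty$ yields $\E e^{\tau|Z|}<\infty$, so every $c_s$ is finite.

We next use Campbell's theorem \citep[Section~3.2]{Kingman1993} in its cumulant form. If $\Pi$ is a Poisson process with intensity $\Lambda$, and $F_1,\dots,F_s\in L^r(\Lambda)$ for all $1\leqslant r<\infty$, then the sums $\Pi(F_j)$ have all moments and joint cumulant $\int F_1\cdots F_s\dd\Lambda$. By \eqref{eq:cluster}, $N_a(h)=\Pi(F)$ with $\Pi=\{(x_k,Z^k)\}$ and $F(x,Z)=\int h(x+t)Z_a(\mathrm dt)$. For integers $s\geqslant1$, H\"older's inequality gives $|F|^s\leqslant|Z|^{s-1}\int|h(x+t)|^sZ_a(\mathrm dt)$. Therefore
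\[
\int|F|^s\dd\Lambda=\bar\mu\,\E\int|F(x,Z)|^s\dd x\leqslant c_s\int|h(x)|^s\dd x,
\]
which proves \eqref{eq:linear}. Applying Campbell's theorem to $N_{a_1}(h_1),\dots,N_{a_s}(h_s)$ and substituting $x\mapsto x-t_s$ gives \eqref{eq:red} with
\begin{equation}\label{eq:redformula}
C^{\red}_{a_1\cdots a_s}(U)=\bar\mu\,\E\int\mathbf 1_U(t_1-t_s,\dots,t_{s-1}-t_s)\,Z_{a_1}(\mathrm dt_1)\cdots Z_{a_s}(\mathrm dt_s).
\end{equation}
This is a nonnegative measure of mass at most $c_s$.\qed

\section{Edge effects and the limiting covariance}\label{app:cov}
The next proposition is needed only for $s=2$ and $s=4$.

\begin{proposition}\label{prop:bessel}
Fix $s\geqslant2$ and $a_1,\dots,a_s$. For integers $p_1,\dots,p_s$, define $R_T$ by
\[
T^{s/2-1}\cum(J^{a_1}_{p_1},\dots,J^{a_s}_{p_s})=f_{a_1\cdots a_s}(\omega_{p_1},\dots,\omega_{p_{s-1}})\mathbf 1_{\{p_1+\dots+p_s=0\}}+R_T(p_1,\dots,p_s).
\]
Then $\sum_{p_s\in\mathbb Z}|R_T(p_1,\dots,p_s)|^2\to0$ as $T\to\infty$, uniformly in $p_1,\dots,p_{s-1}$. In particular, $R_T\to0$ uniformly.
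\end{proposition}

\begin{proof}
Use \eqref{eq:red} with $h_j(t)=T^{-1/2}e^{-\ii\omega_{p_j}t}\mathbf 1_{[0,T]}(t)$ and put $x=Tz$. The left-hand side becomes
\[
\int_0^1e^{-2\pi\ii(p_1+\dots+p_s)z}\bigg[\int\prod_{j<s}e^{-\ii\omega_{p_j}u_j}\mathbf 1_{[0,T]}(Tz+u_j)\,C^{\red}_{a_1\cdots a_s}(\mathrm du)\bigg]\dd z .
\]
Without the indicators, the bracket would equal $f_{a_1\cdots a_s}(\omega_{p_1},\dots,\omega_{p_{s-1}})$. Hence
\begin{equation}\label{eq:edge}
R_T=\int_0^1e^{-2\pi\ii(p_1+\dots+p_s)z}r(z)\dd z,\qquad
|r(z)|\leqslant\varepsilon_T(z):=C^{\red}_{a_1\cdots a_s}\Big\{\max_j|u_j|>T\min(z,1-z)\Big\},
\end{equation}
for a function $r$ that does not depend on $p_s$. Bessel's inequality gives $\sum_{p_s}|R_T|^2\leqslant\int_0^1\varepsilon_T(z)^2\dd z$. Since $C^{\red}_{a_1\cdots a_s}$ is finite, this tends to zero by bounded convergence.
\end{proof}

\begin{corollary}\label{cor:cov}
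For any two weights, $\cov(S_T(\Phi),S_T(\tilde\Phi))\to V(\Phi,\tilde\Phi)$.
\end{corollary}

\begin{proof}
The variables $J_p^a$ with $p\neq0$ are centred. By the definition of the fourth cumulant, the covariance is therefore the sum over $a_1,a_2,b_1,b_2$ of
\begin{align*}
\frac1T\sum_{p,p'=1}^{M_T}\phi_{a_2a_1}(\omega_p)\tilde\phi_{b_2b_1}(\omega_{p'})\Big[&\cum(J_p^{a_1},J_{-p}^{a_2},J_{p'}^{b_1},J_{-p'}^{b_2})\\
&+\E(J_p^{a_1}J_{-p'}^{b_2})\,\E(J_{-p}^{a_2}J_{p'}^{b_1})+\E(J_p^{a_1}J_{p'}^{b_1})\,\E(J_{-p}^{a_2}J_{-p'}^{b_2})\Big].
\end{align*}
Insert Proposition~\ref{prop:bessel}. The remainder of the fourth cumulant contributes $o(M_T^2/T^2)=o(1)$. For each $p$, the terms of the two products that contain a remainder have absolute values summing over $p'$ to $o(1)$, uniformly in $p$, by the Cauchy--Schwarz inequality. They thus contribute $o(M_T/T)=o(1)$. The last product has no main term, because $p+p'>0$. What is left is
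\begin{align*}
&\frac1{T^2}\sum_{p,p'=1}^{M_T}\phi_{a_2a_1}(\omega_p)\tilde\phi_{b_2b_1}(\omega_{p'})f_{a_1a_2b_1b_2}(\omega_p,-\omega_p,\omega_{p'})\\
&\qquad+\frac1T\sum_{p=1}^{M_T}\phi_{a_2a_1}(\omega_p)\tilde\phi_{b_2b_1}(\omega_p)f_{a_1b_2}(\omega_p)f_{a_2b_1}(-\omega_p).
\end{align*}
These are Riemann sums of continuous functions with mesh $2\pi/T$. They converge to the two terms in the definition of $V$.
\end{proof}

The following corollary is used only in Theorem~\ref{thm:whittle}(b).

\begin{corollary}\label{cor:bias}
If $m_\alpha=\max_{i,j}\int x^\alpha g_{ij}(x)\dd x<\infty$ for some $\alpha\in(0,1)$, then $\E J_T(\omega_p)J_T^H(\omega_p)=\boldsymbol f_2(\omega_p)+O(T^{-\alpha})$ uniformly in $p\geqslant1$.
\end{corollary}

\begin{proof}
Let $\delta_1,\dots,\delta_{|Z|-1}$ be the delays from parent to child in a cluster. Any two of its points satisfy $|t-t'|^\alpha\leqslant\sum_k\delta_k^\alpha$. Given the family tree and the types, each delay has one of the densities $g_{ij}$. Hence \eqref{eq:redformula} gives $\int|u|^\alpha C_{ab}^{\red}(\mathrm du)\leqslant c_3m_\alpha$. By \eqref{eq:edge} with $s=2$ and Markov's inequality, $|R_T|\leqslant c_3m_\alpha T^{-\alpha}\int_0^1\min(z,1-z)^{-\alpha}\dd z$.
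\end{proof}

\section{Weak convergence}\label{app:weak}
\subsection{Textbook results}
We use the following three facts.
\begin{description}
\item[Burkholder's inequality.] For $q\geqslant2$ there is a constant $b_q$ such that all martingale differences $\Delta_k$ satisfy $\|\sum_k\Delta_k\|_q\leqslant b_q(\sum_k\|\Delta_k\|_q^2)^{1/2}$. This is \citet[Theorem~2.10]{HallHeyde1980} followed by Minkowski's inequality.

\item[Martingale CLT.] Let $(\Delta_k,\mathcal F_k)_{k\leqslant n}$ be the rows of a martingale difference array, with $n\to\infty$ and $\E\Delta_k^4$ uniformly bounded. If $n^{-1}\sum_k\E(\Delta_k^2\mid\mathcal F_{k-1})$ converges in probability to a constant $\sigma^2>0$, then $n^{-1/2}\sum_k\Delta_k\to\mathcal N(0,\sigma^2)$ in distribution \citep[Theorem~35.12]{Billingsley1995}. The bound on fourth moments implies Lindeberg's condition.

\item[Moment criterion.] Let $(\Theta,\varrho)$ be a semimetric space that can be covered by $O(\epsilon^{-\gamma})$ balls of radius $\epsilon$ as $\epsilon\downarrow0$. Let $X_T$ be real processes on $\Theta$ with $\varrho$-Lipschitz paths. Suppose that $\|X_T(\theta)-X_T(\theta')\|_q\leqslant K\varrho(\theta,\theta')$ for some $q>\max(\gamma,1)$ and some $K$ independent of $T$. If the finite-dimensional distributions converge, then $X_T$ converges weakly in $l^\infty(\Theta)$ to a tight limit \citep[Theorems~2.2.4, 1.5.4 and~1.5.7]{vdVW1996}.
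\end{description}

\subsection{Quadratic forms in a sum of independent vectors}
The constants in the next proposition do not depend on the dimension of the vectors.

\begin{proposition}\label{prop:quad}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ centred real random vectors, and put $Y_k=\xi_1+\dots+\xi_k$ and $Y_0=0$. Suppose that, for every even $q\geqslant2$ and every vector $y$,
\begin{equation}\label{eq:two}
\|\xi_1\|_q\leqslant K_q\qquad\text{and}\qquad\|y^\top Y_n\|_q\leqslant K_q|y|.
\end{equation}
For a real symmetric matrix $B$, write $Q_k(B)=Y_k^\top BY_k-\E\,Y_k^\top BY_k$.
\begin{enumerate}[(a)]
\item For even $q$ and $k\leqslant n$, we have $\|Q_k(B)\|_q\leqslant\kappa_q\|B\|\sqrt n$, where $\kappa_q=2b_q(K_{2q}^2+K_q^2)$.
\item Consider a sequence of such systems in which $n\to\infty$, the constants $K_q$ are fixed and $\|B\|$ is bounded. If $n^{-1}\var Q_n(B)\to\sigma^2$, then $n^{-1/2}Q_n(B)\to\mathcal N(0,\sigma^2)$ in distribution.
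\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal F_k=\sigma(\xi_1,\dots,\xi_k)$. The increments of $Q_k(B)$ are the martingale differences
\[
\Delta_k=\eta_k+2\xi_k^\top BY_{k-1},\qquad\text{where }\eta_k=\xi_k^\top B\xi_k-\E\,\xi_k^\top B\xi_k .
\]
The first bound in \eqref{eq:two} gives $\|\eta_k\|_q\leqslant2K_{2q}^2\|B\|$. Since $Y_{k-1}=\E(Y_n\mid\mathcal F_{k-1})$, Jensen's inequality shows that the second bound also holds for $Y_{k-1}$. We apply it conditionally on $\xi_k$, with $y=B\xi_k$, and obtain $\|\xi_k^\top BY_{k-1}\|_q\leqslant K_q\|B\xi_k\|_q\leqslant K_q^2\|B\|$. Thus
\begin{equation}\label{eq:incr}
\|\Delta_k\|_q\leqslant2(K_{2q}^2+K_q^2)\|B\|,
\end{equation}
and (a) follows from Burkholder's inequality.

For (b), the case $\sigma=0$ is Chebyshev's inequality, so let $\sigma>0$. Put $\Sigma=\E\,\xi_1\xi_1^\top$ and $w=\E\,\eta_1\xi_1$. Since $n\,y^\top\Sigma y=\|y^\top Y_n\|_2^2$, we have $\|\Sigma\|\leqslant K_2^2/n$. The Cauchy--Schwarz inequality then gives $|w|=\sup_{|y|=1}\E(\eta_1y^\top\xi_1)\leqslant\|\eta_1\|_2\|\Sigma\|^{1/2}=O(n^{-1/2})$. The conditional variance of $\Delta_k$ is
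\[
\sigma_k^2:=\E(\Delta_k^2\mid\mathcal F_{k-1})=\E\eta_1^2+4w^\top BY_{k-1}+4Y_{k-1}^\top B\Sigma BY_{k-1}.
\]
We apply the second bound in \eqref{eq:two} to the linear term, and part (a) with the matrix $B\Sigma B$ to the quadratic term. Uniformly in $k$, this gives
\[
\|\sigma_k^2-\E\sigma_k^2\|_2\leqslant4K_2\|B\|\,|w|+4\kappa_2\|B\|^2\|\Sigma\|\sqrt n=O(n^{-1/2}).
\]
As $\sum_k\E\sigma_k^2=\var Q_n(B)$, it follows that $n^{-1}\sum_k\sigma_k^2\to\sigma^2$ in $L^2$. The fourth moments of the $\Delta_k$ are bounded by \eqref{eq:incr}, so the martingale CLT applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{Colouring.} Let $n=\lceil T\rceil$, and give each cluster in \eqref{eq:cluster} an independent colour, uniform on $\{1,\dots,n\}$. The colour classes of a Poisson process are independent Poisson processes \citep[Section~5.1]{Kingman1993}. Hence $N=N^{(1)}+\dots+N^{(n)}$, where the $N^{(k)}$ are i.i.d.\ stationary processes of the form \eqref{eq:cluster} with rate $\bar\mu/n$. Proposition~\ref{prop:cluster} applies to them with $c_s/n$ in place of $c_s$.

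Let $\xi_k\in\R^{2DM_T}$ list the real and imaginary parts of the finite Fourier transform of $N^{(k)}$ at $\omega_1,\dots,\omega_{M_T}$. These vectors are i.i.d.\ and centred, and their sum $Y_n$ is the corresponding vector for $N$. For a weight $\Phi$, let $B$ be the block-diagonal real symmetric matrix with blocks
\[
\begin{pmatrix}\operatorname{Re}\Phi(\omega_p)&-\operatorname{Im}\Phi(\omega_p)\\ \operatorname{Im}\Phi(\omega_p)&\operatorname{Re}\Phi(\omega_p)\end{pmatrix},\qquad p=1,\dots,M_T .
\]
Then $TA_T(\Phi)=Y_n^\top BY_n$, so that $S_T(\Phi)=T^{-1/2}Q_n(B)$. Moreover, $\|B\|\leqslant\|\Phi\|_*$.

\medskip
\noindent\emph{The two bounds in \eqref{eq:two}.} Moments are polynomials in cumulants, so it suffices to bound cumulants uniformly in $T$. Bounding each exponential by one gives
\[
|\xi_1|^2\leqslant\bar L\sum_{a=1}^DN_a^{(1)}([0,T])^2 .
\]
By \eqref{eq:linear}, the $s$-th cumulant of $N_a^{(1)}([0,T])$ has modulus at most $c_sT/n\leqslant c_s$. This proves the first bound.

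For the second, take a unit vector $y$, and write $y_{ap}$ and $y'_{ap}$ for its coordinates that multiply $\operatorname{Re}J_p^a$ and $\operatorname{Im}J_p^a$. Then $y^\top Y_n=\sum_aN_a(h_a)$, where
\[
h_a(t)=T^{-1/2}\,\mathbf 1_{[0,T]}(t)\sum_{p=1}^{M_T}\big(y_{ap}\cos\omega_pt-y'_{ap}\sin\omega_pt\big).
\]
Orthogonality gives $\int h_a^2\leqslant1$, and the Cauchy--Schwarz inequality gives $h_a^2\leqslant M_T/T\leqslant\bar L$. The variable $N_a(h_a)$ is centred, and \eqref{eq:linear} yields $|\cum_s(N_a(h_a))|\leqslant c_s\bar L^{(s-2)/2}$ for $s\geqslant2$. Thus \eqref{eq:two} holds with constants $K_q$ that do not depend on $T$.

\medskip
\noindent\emph{Conclusion.} Since $n/T\to1$, Corollary~\ref{cor:cov} and Proposition~\ref{prop:quad}(b), applied along any sequence $T\to\infty$, show that $S_T(\Phi)\to\mathcal N(0,V(\Phi,\Phi))$ in distribution for every weight $\Phi$. The weights form a real vector space on which $S_T$ is linear. By the Cram\'er--Wold device, the finite-dimensional distributions of $\theta\mapsto S_T(\Phi_\theta)$ converge to centred Gaussian laws with covariance $V(\Phi_\theta,\Phi_{\theta'})$.

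Finally, let $\varrho(\theta,\theta')=\|\Phi_\theta-\Phi_{\theta'}\|_*\leqslant DC|\theta-\theta'|^\beta$. Then $\Theta$ can be covered by $O(\epsilon^{-d/\beta})$ balls of $\varrho$-radius $\epsilon$. The paths $\theta\mapsto S_T(\Phi_\theta)$ are $\varrho$-Lipschitz, because $|A_T(\Phi)|\leqslant A_T(\mathrm I_D)\|\Phi\|_*$. Since $n\leqslant2T$, Proposition~\ref{prop:quad}(a) gives
\[
\|S_T(\Phi_\theta)-S_T(\Phi_{\theta'})\|_q=\|S_T(\Phi_\theta-\Phi_{\theta'})\|_q\leqslant\sqrt2\,\kappa_q\,\varrho(\theta,\theta')
\]
for every even $q$. The moment criterion with an even $q>d/\beta$ completes the proof.\qed

\end{document}
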